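\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{theorem}{\normalfont\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\normalfont\scshape Proposition}
\newtheorem{lemma}[theorem]{\normalfont\scshape Lemma}
\newtheorem{corollary}[theorem]{\normalfont\scshape Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{\normalfont\scshape Definition}
\newtheorem{example}[theorem]{\normalfont\scshape Example}
\newtheorem{remark}[theorem]{\normalfont\scshape Remark}
\newenvironment{proof}{\par\noindent{\scshape Proof}\ }{\hspace*{\fill}{\scshape QED}\par\bigskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HF}{\mathrm{HF}}

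\title{Tarski's problems for \\ free non-associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over a finite field the free non-associative algebras of all positive ranks have the same first-order theory, which is decidable and stable, whereas over an infinite field the theory is undecidable and determines every finite rank. The same holds for non-abelian free commutative and anticommutative algebras.
\end{abstract}

\section{Introduction}

Tarski asked whether the non-abelian free groups share one first-order theory, and whether that theory is decidable. These questions, together with the later one of stability, are the basic model-theoretic problems about the free objects of any variety (cf.\ Nation--Paolini \cite{NP}). For groups the answers are positive (Sela \cite{Sela6,Sela8}, Kharlampovich--Myasnikov \cite{KMgroups}). Moreover, a non-abelian free group of finite rank has its non-abelian free factors as its only elementary subgroups (Perin \cite{Perin}), and it is homogeneous (Perin--Sklinos \cite{PS}, Ould Houcine \cite{OH}). Term algebras have decidable theories as well, but these theories count the generators (Mal'cev \cite{Malcev}; cf.\ \cite{CJKS} for a recent account). For the classical linear algebras the answers are negative. Over any field, the theory of a free associative algebra of finite rank is undecidable and determines the rank \cite{KMass}. Non-abelian free Lie algebras are unstable (Baudisch \cite{Bau86}), their finite rank is first-order definable \cite{KMlie}, and they are undecidable in characteristic zero \cite{KMlie} and, from rank three on, over every field \cite{KMeq}. To our knowledge the problems have remained open for the free non-associative algebras of Kurosh \cite{Kurosh} and for their commutative and anticommutative versions (Shirshov \cite{Shirshov}). We solve them here over all fields. Over a finite field, each of the results on free groups just quoted has a counterpart, and the models of the common theory are precisely the non-abelian locally free algebras. Over an infinite field, all three questions have negative answers.

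Section \ref{free} constructs free algebras and free extensions as initial objects and records the filtration that they carry. Section \ref{closed} introduces closed subalgebras and shows that they split off as free factors. The finiteness of the field enters in Section \ref{count}, where we prove that closures are algebraic in the sense of model theory. Section \ref{generic} shows that a closed subalgebra can be extended freely inside a saturated model. Section \ref{finite} contains the main results: completeness, decidability and the description of elementary subalgebras (Theorem \ref{tarski}), followed by quantifier elimination, stability and homogeneity (Theorem \ref{stable}). Section \ref{infinite} treats infinite fields and classifies the non-abelian free algebras up to elementary equivalence (Theorem \ref{classification}).

Several ideas have precedents. Counting generators minus relations, and controlling a closure by the number of copies of finite configurations, come from the amalgamation constructions of Hrushovski \cite{Hru} and, for bilinear maps over finite fields, Baudisch \cite{Bau96}. Our closure is analogous to the one given by Takahasi's theorem on free groups \cite{Tak}, and Lemma \ref{genericlemma} plays the part of Merzlyakov's theorem \cite{Merz}. The interpretation of the scalars and the divisibility argument in Section \ref{infinite} are adapted from \cite{KMlie}. For standard model theory we refer to \cite{TZ}.

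\section{Free algebras and free extensions}\label{free}

Throughout, $K$ is a field, and algebras over $K$ need not be associative or have a unit. We fix one of three varieties: all algebras, commutative algebras, or anticommutative algebras (defined by $xx=0$). Accordingly, $P(V)$ denotes $V\otimes V$, or its quotient $S^2V$, or its quotient $\Lambda^2V$, and $a\circ b$ is the class of $a\otimes b$. An \emph{algebra} is then a vector space $M$ with a linear map $\mu:P(M)\to M$, and $ab=\mu(a\circ b)$. It is \emph{abelian} if $\mu=0$.

\begin{definition}
For subspaces $U,U'$ of $V$ we have $P(U)\subset P(V)$ and $P(U\cap U')=P(U)\cap P(U')$. Hence every $t\in P(V)$ has a \emph{support} $\supp t$, the smallest subspace $U$ with $t\in P(U)$. It is finite dimensional. The support of a subset of $P(V)$ is the sum of the supports of its elements.
\end{definition}

If $a_1,\ldots,a_{2r}$ are linearly independent, then
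\begin{equation}\label{support}
\supp(a_1\circ a_2+\cdots+a_{2r-1}\circ a_{2r})=Ka_1+\cdots+Ka_{2r}.
\end{equation}
Indeed, contraction with a linear form (on either side, in the case of $V\otimes V$) gives an element of the support, and every $a_i$ arises in this way.

\begin{definition}
Let $B$ be an algebra and $W$ a vector space. The \emph{free extension} $B[W]$ is the initial object among the algebras equipped with a homomorphism from $B$ and a linear map from $W$. The \emph{free algebra} on $W$ is $F(W)=0[W]$, and its \emph{rank} is $\dim W$. A \emph{free factor} of a free algebra is a subalgebra generated by part of some set of free generators. An algebra is \emph{locally free} if all its finitely generated subalgebras are free.
\end{definition}

Clearly $B[W][W']=B[W\oplus W']$. The abelian free algebras are $0$ and, in the anticommutative case, the free algebra of rank one.

\begin{proposition}\label{filtration}
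The algebra $B[W]$ is the union of subspaces $C_0\subset C_1\subset\cdots$ with $C_0=B$, $C_1=B\oplus W$ and
\begin{equation}\label{depth}
\mu^{-1}(C_{d+1})=P(C_d)\qquad\text{for all } d\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Define $C_0$ and $C_1$ as stated, and put
\[
C_{d+1}=\bigl(C_1\oplus P(C_d)\bigr)\big/\{\mu(t)-t \mid t\in P(B)\}.
\]
For $d=0$ this returns $C_1$. Since $P$ preserves injections, the $C_d$ form an increasing chain, and the maps $P(C_d)\to C_{d+1}$ make its union $C$ an algebra. A homomorphism $B\to M$ and a linear map $W\to M$ give a map $f_1:C_1\to M$. Its only extension to a homomorphism is given on $C_{d+1}$ by $f_{d+1}=f_1+\mu P(f_d)$. So $C=B[W]$. By construction $\mu$ induces an isomorphism $P(C)/P(B)\to C/C_1$ which carries $P(C_d)/P(B)$ onto $C_{d+1}/C_1$. This is (\ref{depth}).
\end{proof}

\begin{remark}\label{degree}
For $B=0$ we find $F(W)=W\oplus P(F(W))$. Thus $\mu$ is injective, and $F(W)$ is spanned by binary trees with leaves in $W$ and graded by the number of leaves. Write $\deg z$ for the degree of the top component of $z\ne0$. If $\mu(t)$ has degree $d$, then $\supp t$ consists of elements of degree less than $d$.

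Now let $b\neq0$ and let $L$ be left multiplication by $b$. If $Lz=0$, then $z\in Kb$. If $Lz\neq0$, then $\supp(b\circ z)$ contains $b$ and $z$, so $\deg Lz$ exceeds both $\deg b$ and $\deg z$. In that case $Lz\notin Kb$, and by induction all $L^iz$ are non-zero, of strictly increasing degrees.
\end{remark}

\section{Closed subalgebras}\label{closed}

\begin{definition}
For a subspace $V$ of an algebra $M$ put
\[
R(V)=\{t\in P(V)\mid \mu(t)\in V\},\qquad s(V)=\supp R(V)\subset V.
\]
We call $R(V)$ the space of \emph{relations} of $V$. A finite dimensional subspace $U$ is \emph{tied to} a subspace $B$ if $U\subset B+s(U)$, or equivalently $U=(U\cap B)+s(U)$. The subspace $B$ is \emph{closed} if it contains every subspace tied to it.
\end{definition}

\begin{example}
Suppose $ba\neq0$ in a free algebra, and let $c=a-ba$. Then $b\circ a$ is a relation of $Ka+Kb+Kc$, so this space is tied to $Kc$. A closed subspace that contains $c$ therefore contains $a$ and $b$.
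\end{example}

Whether $U$ is tied to $B$ can be decided in any subalgebra containing $U$. The operator $s$ is monotone, so finite sums of subspaces tied to $B$ are tied to $B$. So are the finite dimensional subspaces of $B$. The union $\widehat B$ of all subspaces tied to $B$ is thus a subspace containing $B$, and it is closed. To see this, let $U$ be tied to $\widehat B$ and choose $U_1\supset U\cap\widehat B$ tied to $B$. Then $U+U_1\subset B+s(U_1)+s(U)$, so $U+U_1$ is tied to $B$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Each $C_d$ is closed in $B[W]$.
\item The subalgebra generated by a closed subspace is closed.
\item If $B$ is a closed subalgebra, then $\mu^{-1}(B)=P(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be tied to $C_d$ and contained in $C_e$ with $e>d$. By (\ref{depth}) we have $s(U)\subset C_{e-1}$, and hence $U\subset C_{e-1}$. Descend until $e=d$.

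(ii) The union of a chain of closed subspaces is closed. By transfinite induction it is therefore enough to show that $B'=B+K\mu(t)$ is closed when $B$ is a closed subspace and $t\in P(B)$. Let $U$ be tied to $B'$. We may enlarge $U$ so that it contains $\supp t$ and $\mu(t)$. Put $U'=(U\cap B)+s(U)$, so that $U=U'+K\mu(t)$. Every $r\in R(U)$ lies in $P(U')$, as does $t$, and so $r-\lambda t\in R(U')$ for some scalar $\lambda$. It follows that $s(U)\subset B+s(U')$. Thus $U'$ is tied to $B$, whence $U'\subset B$ and $U\subset B'$.

(iii) If $\mu(t)\in B$, then $\supp t+K\mu(t)$ is tied to $B$.
\end{proof}

For a subspace $S$ we write $\cl(S)$ for the subalgebra generated by $\widehat S$. By (ii) it is the smallest closed subalgebra containing $S$.

\begin{proposition}\label{split}
Let $B$ be a closed subalgebra of $M$, and let $D$ be a subalgebra generated by $B$ and finitely many further elements. If $W$ is a subspace of least dimension which generates $D$ together with $B$, then the natural map $\pi:B[W]\to D$ is an isomorphism.
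\end{proposition}

\begin{proof}
We consider subspaces $V\supset B$ with $\dim V/B<\infty$. By Lemma \ref{basic}(iii), $\mu$ embeds $R(V)/P(B)$ in $V/B$, so we may define
\[
\delta(V)=\dim V/B-\dim R(V)/P(B)\geq0 .
\]
The same definition applies in $B[W]$, where $B$ is also closed.

We claim that the subalgebra generated by $V$ is generated by $B$ and $\delta(V)$ further elements. Let $V\neq B$ and put $V'=B+s(V)$. Then $V'\neq V$. Otherwise the supports of finitely many $t_j\in R(V)$ would span $V$ modulo $B$. The span of these supports and of the $\mu(t_j)$ would then be tied to $B$ without lying in $B$. Next, $R(V)\subset P(V')$, so the map $R(V)\to V/V'$ induced by $\mu$ has kernel $R(V')$. This gives
\[
\delta(V)=\delta(V')+\dim V\big/\bigl(V'+\mu R(V)\bigr).
\]
As $\mu R(V)$ lies in the subalgebra generated by $V'$, the claim follows by induction on $\dim V/B$.

Put $n=\dim W$. By the claim and the choice of $W$, we have $\delta(V)\geq n$ whenever $B+W\subset V\subset D$. Call a subspace $Y$ of $B[W]$ \emph{good} if it contains $B\oplus W$, has finite dimension modulo $B$, satisfies $\delta(Y)\leq n$, and is mapped injectively by $\pi$. The space $B\oplus W$ is good. For good $Y$ the map $P(\pi)$ embeds $R(Y)$ in $R(\pi Y)$, so
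\[
n\leq\delta(\pi Y)\leq\delta(Y)\leq n .
\]
Therefore $P(\pi)$ maps $R(Y)$ onto $R(\pi Y)$.

Now take $t\in P(Y)$ with $\mu(t)\notin Y$. Then $P(\pi)t\notin R(\pi Y)$, that is, $\pi\mu(t)\notin\pi Y$. So $\pi$ is injective on $Y+K\mu(t)$. This space has one more dimension than $Y$ and has the new relation $t$, so it is good. Every element of $B[W]$ is reached from $B\oplus W$ by finitely many such steps. Hence $\pi$ is injective, and it is clearly surjective.
\end{proof}

\begin{corollary}\label{locfree}
An algebra is locally free if and only if its zero subspace is closed. The closed subalgebras of a free algebra of finite rank are its free factors.
\end{corollary}

\begin{proof}
If $0$ is closed, apply the proposition with $B=0$. Conversely, in a locally free algebra any subspace tied to $0$ lies in a free subalgebra, and vanishes by Lemma \ref{basic}(i).

Free factors are closed by the same lemma. If $B$ is closed in a free algebra $F$ of finite rank, then $F=B[W]$. So $B$ is a quotient of $F$, hence finitely generated, hence free by the first part. Thus $B$ is a free factor.
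\end{proof}

In particular free algebras are locally free, which is the finitely generated case of the subalgebra theorems of Kurosh \cite{Kurosh} and Shirshov \cite{Shirshov}. Note also that a non-abelian locally free algebra $M$ is infinite dimensional, because $s(M)=\supp P(M)=M$.

\section{Counting tied subspaces}\label{count}

In Sections \ref{count}--\ref{finite} the field $K$ is finite. By a \emph{copy} of a finite dimensional subspace $U\subset M$ we mean an injective linear map $\varphi:U\to M$ such that $\mu P(\varphi)t=\varphi\mu(t)$ for all $t\in R(U)$.

\begin{lemma}\label{rigid}
Let $B$ be a closed subalgebra of $M$, and let $U$ be tied to a subspace $U_0\subset U$. Let $\varphi_1,\varphi_2,\ldots$ be an infinite sequence of copies of $U$ which agree modulo $B$ on $U_0$. Then there are $i\neq j$ such that $\varphi_i$ and $\varphi_j$ agree modulo $B$ on $U$.
\end{lemma}

\begin{proof}
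Colour each pair $i<j$ by the subset $\{(u,v)\mid\varphi_i(u)=\varphi_j(v)\}$ of the finite set $U\times U$. Ramsey's theorem gives a monochromatic triple $i<j<l$. If $\varphi_i(u)=\varphi_j(v)$, then also $\varphi_i(u)=\varphi_l(v)$ and $\varphi_j(u)=\varphi_l(v)$. So $\varphi_j(u)=\varphi_j(v)$, and $u=v$. Writing $\varphi=\varphi_i$ and $\varphi'=\varphi_j$, we conclude that $\varphi(u)+\varphi'(v)\mapsto u+v$ is well defined. Extend it to a linear map $\rho_0:M\to U$. Then $\rho_0\varphi=\rho_0\varphi'=\id$.

Suppose that the image of $\psi=\varphi'-\varphi$ is not contained in $B$. By Proposition \ref{split}, the subalgebra generated by $B$, $\varphi(U)$ and $\varphi'(U)$ has the form $B[W]$. In its filtration choose $d\geq0$ with $\psi(U)\subset C_{d+1}$ and $\psi(U)\not\subset C_d$. Choose a linear form $\alpha$ on $M$ which vanishes on $C_d$ and for which $\beta=\alpha\psi$ is non-zero. Take $u_0\in U$ with $\beta(u_0)=-1$. Then $p(u)=u+\beta(u)u_0$ maps $U$ into $\ker\beta$. Define $\rho,\rho':M\to U$ by
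\[
\rho(z)=\rho_0(z)-\alpha(\varphi\rho_0z)\,u_0,\qquad \rho'(z)=\rho(z)+\alpha(z)\,u_0 .
\]
These maps agree on $C_d$, and they satisfy
\[
\rho\varphi=\rho\varphi',\qquad \rho'\varphi=\id,\qquad\rho'\varphi'=p .
\]
For $t\in R(U)$ put $\Delta=P(\varphi')t-P(\varphi)t$. Since $\mu(\Delta)=\psi\mu(t)\in C_{d+1}$, equation (\ref{depth}) gives $\Delta\in P(C_d)$. Therefore
\[
P(p)t-t=P(\rho')\Delta=P(\rho)\Delta=0,
\]
and $t\in P(\ker\beta)$. This shows that $\beta$ vanishes on $s(U)$. It also vanishes on $U_0$, because $\psi(U_0)\subset B\subset C_d$. As $U=U_0+s(U)$, we get $\beta=0$, a contradiction.
\end{proof}

\begin{proposition}\label{finiteness}
Let $B$ be a closed subalgebra of $M$, let $S$ be a finite dimensional subspace, and fix $k$. As $U$ ranges over the subspaces of dimension at most $k$ that are tied to $B+S$, the space $B+S+U$ takes only finitely many values.
\end{proposition}

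\begin{proof}
Suppose not. After adding $S$ to each $U$, we obtain subspaces $U_1,U_2,\ldots$ of bounded dimension which contain $S$, are tied to $B+S$, and have pairwise distinct sums $B+U_i$. In each $U_i$ choose a basis extending a fixed basis of $S$. In these coordinates there are only finitely many possibilities for $U_i\cap B$, for $R(U_i)$ and for the map $\mu:R(U_i)\to U_i$. Passing to a subsequence, we may assume that these data are the same for all $i$.

The maps $\varphi_i:U_1\to U_i$ that match the bases are then copies of $U_1$. They fix $S$ pointwise and send $U_1\cap B$ into $B$. So they agree modulo $B$ on $U_0=(U_1\cap B)+S$, to which $U_1$ is tied. Lemma \ref{rigid} gives $B+U_i=B+U_j$ for some $i\neq j$, a contradiction.
\end{proof}

In a locally free algebra we may take $B=0$. Thus the number
\[
N_k(S)=\#\{U\mid U\text{ is tied to }S,\ \dim U\leq k\}
\]
is finite for every finite dimensional $S$. It follows that $\cl(S)$ is countable whenever $S$ is countable.

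We use the language of $K$-algebras, with $0$, addition, multiplication and a unary symbol for each scalar. Whether the span of $x_1,\ldots,x_k$ is tied to the span $S$ of $y_1,\ldots,y_m$ depends only on the linear dependencies among the $x_i$, the $y_j$ and the products $x_ix_l$. Since $K$ is finite, this is expressed by a quantifier-free formula that can be computed from $k$ and $m$. In particular, $N_k(S)\geq n$ is an existential condition on the $y_j$. By Corollary \ref{locfree}, local freeness is expressed by a recursive set of universal sentences.

\begin{definition}
Let $T$ be the theory consisting of the axioms of the variety, the sentences expressing local freeness, and the sentence $\exists x\exists y\,(xy\neq0)$. Its models are the non-abelian locally free algebras.
\end{definition}

\begin{corollary}\label{absolute}
Let $M\prec M^*$ be models of $T$. Every closed subspace of $M$ is closed in $M^*$. In particular $M$ is closed in $M^*$, and closures of subspaces of $M$ are the same in both algebras.
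\end{corollary}

\begin{proof}
For finite dimensional $S\subset M$, the number $N_k(S)$ has the same value in $M$ and in $M^*$. So all subspaces of $M^*$ tied to $S$ lie in $M$.
\end{proof}

\section{Generic elements}\label{generic}

A model of $T$ need not contain any element outside the span of its products. The next lemma shows that suitable long sums of products nevertheless behave like new free generators.

\begin{lemma}\label{genericlemma}
Let $E$ be a finite dimensional subspace of a model $M$ of $T$, and let $k\geq1$. There is an $x\in M\setminus E$ with the following property. If $S$ is a subspace of $E$, and $U\supset S+Kx$ is tied to $S+Kx$ and has dimension at most $k$, then $U=U'\oplus Kx$ with $U'$ tied to $S$.
\end{lemma}

\begin{proof}
Enlarge $E$ so that it has a basis $y_1,\ldots,y_{2r}$ with $2r\geq k$. Put
\[
w=\sum_{i=1}^r y_{2i-1}y_{2i},\qquad a_i=wy_i,\qquad t_0=\sum_{i=1}^r a_{2i-1}\circ a_{2i},\qquad x=\mu(t_0).
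\]
Let $S$ and $U$ be as in the statement. The subalgebra generated by $E$ and $U$ is free. In its filtration let $d\geq1$ be minimal with $E\subset C_d$. We use (\ref{support}) and (\ref{depth}) three times.

First, $w$ lies in $C_{d+1}$ but not in $C_d$. Second, for $0\neq y\in E$ the product $wy$ lies in $C_{d+2}$ but not in $C_{d+1}$. So the $a_i$ are linearly independent in $Q=C_{d+2}/C_{d+1}$. Third, the image of $t_0$ in $P(Q)$ has a support of dimension $2r$, and $x$ lies in $C_{d+3}$ but not in $C_{d+2}$. In particular $x\notin E$ (take $S=0$ and $U=Kx$).

Since $C_{d+3}$ is closed, it contains $U$, and so $s(U)\subset C_{d+2}$. Put $U'=S+s(U)\subset C_{d+2}$. Then $U=U'\oplus Kx$. Any $t\in R(U)$ lies in $P(U')$, and $\mu(t)=\lambda x+u'$ with $\lambda\in K$ and $u'\in U'$. By (\ref{depth}) we have $t-\lambda t_0\in P(C_{d+1})$, so $t$ and $\lambda t_0$ have the same image in $P(Q)$. The support of the image of $t$ has dimension at most $\dim U'<2r$. This forces $\lambda=0$. Hence $R(U)=R(U')$, and $U'=S+s(U')$ is tied to $S$.
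\end{proof}

\begin{proposition}\label{extend}
Let $B$ be a countable closed subalgebra of an $\aleph_1$-saturated model $M$ of $T$, and let $W$ be a finite dimensional vector space. Then the inclusion of $B$ extends to an embedding $B[W]\to M$ with closed image.
\end{proposition}

\begin{proof}
By induction we may assume $\dim W=1$. For each finite dimensional $S\subset B$ and each $k$, consider the following first-order condition on $x$: we have $x\notin S$, and the conclusion of Lemma \ref{genericlemma} holds for this $S$ and $k$. By that lemma, any finitely many of these conditions can be met together. By saturation, some $x$ meets them all. Then $x\notin B$.

Let $U$ be tied to $B+Kx$. We may assume that $x\in U$, and then $U$ is tied to $S+Kx$ for $S=U\cap B$. So $U=U'\oplus Kx$ with $U'$ tied to $S$, and $U'\subset B$. This shows that $B+Kx$ is closed. The subalgebra that it generates is closed by Lemma \ref{basic}(ii), and equals $B[Kx]$ by Proposition \ref{split}.
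\end{proof}

\section{The theory over a finite field}\label{finite}

\begin{theorem}\label{main}
Let $M$ and $M'$ be models of $T$. Every isomorphism $f$ from a closed subalgebra $B$ of $M$ onto a closed subalgebra $B'$ of $M'$ is a partial elementary map from $M$ to $M'$.
\end{theorem}

\begin{proof}
A finite subset of $B$ lies in a countable closed subalgebra of $B$. Its image is closed in $B'$, and hence in $M'$. So we may assume that $B$ is countable. By Corollary \ref{absolute} we may also assume that $M$ and $M'$ are $\aleph_1$-saturated. We show that the isomorphisms between countable closed subalgebras form a back-and-forth system. By symmetry it suffices to extend $f$ to $C=\cl(B+Ka)$, for a given $a\in M$.

We look for a map $g:C\to M'$ subject to the following conditions.
\begin{enumerate}
\item[(a)] The map $g$ is an injective homomorphism extending $f$.
\item[(b)] For all finite dimensional $S\subset C$ and all $k$, the number $N_k(gS)$ in $M'$ equals the number $N_k(S)$ in $M$.
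\end{enumerate}
These form a set of first-order formulas in the countably many unknowns $g(c)$, with parameters in $B'$.

Consider finitely many of these formulas. They involve finitely many elements of $C$ and finitely many pairs $(S,k)$. Let $D$ be generated by $B$, these elements, and all subspaces counted by these numbers $N_k(S)$. Since $C$ is closed, $D\subset C$. Proposition \ref{split} gives $D=B[W]$ with $W$ finite dimensional. By Proposition \ref{extend}, $f$ extends to an isomorphism $h$ from $D$ onto a closed subalgebra of $M'$. Every subspace of $M'$ tied to $hS$ lies in $hD$, and so is the image of a subspace of $D$ tied to $S$. Thus $N_k(hS)=N_k(S)$ for the pairs in question, and $h$ satisfies the chosen formulas. By saturation a map $g$ with (a) and (b) exists.

It remains to check that $gC$ is closed. Let $U$ be a subspace of dimension $k$ tied to $gC$. It is tied to $gS$ for some finite dimensional $S\subset C$. The $N_k(S)$ subspaces of dimension at most $k$ tied to $S$ lie in $C$, and their images under $g$ are tied to $gS$. By (b), $U$ is one of these images.
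\end{proof}

\begin{theorem}\label{tarski}
Let $K$ be a finite field.
\begin{enumerate}
\item The theory $T$ is complete and decidable. Thus all non-abelian free algebras are elementarily equivalent, and the algebras elementarily equivalent to them are exactly the non-abelian locally free algebras.
\item A subalgebra of a model of $T$ is elementary if and only if it is non-abelian and closed. The elementary subalgebras of a non-abelian free algebra of finite rank are its non-abelian free factors.
\item The theory of a non-abelian free algebra of finite rank remains decidable when constants for the free generators are added.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Theorem \ref{main} with $B=B'=0$ shows that $T$ is complete. A complete, recursively axiomatised theory is decidable.

(ii) A non-abelian closed subalgebra $B$ of $M$ is a model of $T$ and is closed in itself. Apply Theorem \ref{main} to the identity of $B$. The converse follows from Corollary \ref{absolute}, and the last assertion from Corollary \ref{locfree}.

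(iii) Add to $T$ the quantifier-free diagram of $F(W)$, written in terms of the constants, and the sentences saying that the span of the constants is closed. This is a recursive set of axioms, and it holds in $F(W)$ because $W=C_1$ is closed. In any of its models the constants generate a copy of $F(W)$, which is closed by Lemma \ref{basic}(ii) and hence elementary by (ii). So these axioms are complete.
\end{proof}

\begin{example}
The free non-associative algebras over $K$ of ranks $1,2,3,\ldots$ form an elementary chain, although the underlying free magmas have pairwise different theories. A finitely generated model of $T$ is free. This differs from the case of groups, where there are surface groups with the theory of a free group \cite{Sela6}.
\end{example}

\begin{theorem}\label{stable}
Let $K$ be a finite field.
\begin{enumerate}
\item Modulo $T$, every formula is equivalent to a Boolean combination of existential formulas.
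\item A non-abelian free algebra of finite rank is homogeneous: two finite tuples of the same type differ by an automorphism.
\item The theory $T$ is stable, but not superstable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By compactness it suffices to show that finite tuples $\bar a$ and $\bar a'$ in $\aleph_1$-saturated models $M$ and $M'$ have the same type if they satisfy the same existential formulas. Let $S$ and $S'$ be their spans. By saturation there is an embedding $g:\cl(S)\to M'$ with $g(\bar a)=\bar a'$. The conditions $N_k\geq n$ are existential, so $N_k(S)=N_k(S')$ for all $k$. Hence $g$ maps $\widehat S$ onto $\widehat{S'}$, and $\cl(S)$ onto $\cl(S')$. Now apply Theorem \ref{main}.

(ii) Let $\bar a$ and $\bar a'$ have the same type in $F$. The argument just given, carried out in an elementary extension, yields an isomorphism $B\to B'$ between their closures which sends $\bar a$ to $\bar a'$. By Corollary \ref{absolute} these closures lie in $F$, so $F=B[W]=B'[W']$. Write $F^2$ for the span of all products. Then $\dim F/F^2=\dim B/B^2+\dim W$, and likewise for $B'$. So $\dim W=\dim W'$, and the isomorphism extends to an automorphism of $F$.

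(iii) Let $B$ be a model of cardinality $\kappa$, and let $a$ lie in an elementary extension. Then $B$ is closed there. By Proposition \ref{finiteness}, $\cl(B+Ka)$ is generated over $B$ by a sequence $c_0=a,c_1,c_2,\ldots$. Let $D_n$ be generated by $B$ and $c_0,\ldots,c_n$. By Theorem \ref{main}, the type of $a$ over $B$ is determined by the isomorphism types over $B$ of the structures $(D_n,c_0,\ldots,c_n)$. Each $D_n$ is of the form $B[W]$ with $W$ finite dimensional, which leaves at most $\kappa$ possibilities for each $n$. So there are at most $\kappa^{\aleph_0}$ types over $B$, and $T$ is stable.

Let $F$ be a non-abelian free algebra and $L$ left multiplication by some $b\neq0$. The space $F/LF$ is infinite dimensional, since its subspace $F^2/LF$ maps onto $P(F/Kb)$. By Remark \ref{degree}, $\ker L^n\subset Kb$. So each quotient $L^nF/L^{n+1}F\cong F/(LF+\ker L^n)$ is infinite. A superstable group has no infinite descending chain of definable subgroups with all indices infinite (cf.\ Poizat \cite{Poizat}).
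\end{proof}

\begin{remark}
Elementary equivalence, decidability and stability pass to the language of rings, which is a reduct. They also pass to the free unital algebras $K1\oplus F$ with $F$ non-abelian, because $K1\oplus F$ is interpreted in $F$ by formulas that do not depend on the rank.
\end{remark}

\section{The case of an infinite field}\label{infinite}

We now use only the language of rings. Let $F$ be a non-abelian free algebra over a field $K$. All formulas in this section are without parameters unless these are displayed, and they depend neither on $K$ nor on the rank of $F$. The first lemma follows the treatment of free Lie algebras in \cite{KMlie}.

\begin{lemma}\label{scalars}
For any field $K$, the field and its action on $F$ are interpretable in $F$.
\end{lemma}

\begin{proof}
Let $a\neq0$. We claim that $a'\in Ka$ if and only if $\forall y\,\exists y'\,(a'y=ay')$. If $a'=\lambda a$, take $y'=\lambda y$. If $a'\notin Ka$, take $y\notin Ka+Ka'$. Then $a'\circ y$ has non-zero image in $P(F/Ka)$, while every $a\circ y'$ has image zero. Since $\mu$ is injective, the claim follows.

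Represent $\lambda\in K$ by the pairs $(a,\lambda a)$ with $a\neq0$. Two such pairs $(a,a')$ and $(b,b')$ represent the same scalar if and only if there are $c\notin Ka\cup Kb$ and $c'\in Kc$ with $a'c=ac'$ and $b'c=bc'$. This defines the action of the scalars, and the action defines the field operations.
\end{proof}

\begin{proposition}\label{finitesets}
For each $r$ there is a formula $\theta_r(y_1,\ldots,y_r;\bar p)$ with the following property. If $K$ is infinite, then the sets defined by $\theta_r$ in $F$, as the parameters $\bar p$ vary, are exactly the finite subsets of $F\times\cdots\times F$ ($r$ factors).
\end{proposition}

\begin{proof}
The parameters are $b,c,e,e'$ and $d_j,d_j'$ for $j\leq r$. Let $L$ be left multiplication by $b$, and put
\[
Z=\{\lambda\in K\mid c\in(L-\lambda)F\}.
\]
The formula $\theta_r$ says that $b\neq0$ and $c\notin Kb$, and that for some $\lambda\in Z$ each $y_j$ is the unique $y\in F$ satisfying
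\begin{equation}\label{code}
d_j-ye\in(L-\lambda)F\quad\text{and}\quad d_j'-ye'\in(L-\lambda)F .
\end{equation}
This is first-order by Lemma \ref{scalars}.

To see that the set so defined is finite, we bound $Z$. Let $\lambda_1,\ldots,\lambda_m\in Z$ be distinct, and put $f(X)=\prod_i(X-\lambda_i)$. The constant $1$ is a linear combination of the polynomials $f/(X-\lambda_i)$, so $c=f(L)z$ for some $z$. We have $Lz\neq0$, since otherwise $z\in Kb$ and $c=f(0)z\in Kb$. By Remark \ref{degree}, $\deg c=\deg L^mz>m$.

Conversely, let tuples $(y_{i1},\ldots,y_{ir})$ be given for $1\leq i\leq m$. Since $K$ is infinite, we can choose distinct non-zero $\lambda_1,\ldots,\lambda_m$. Define $f$ as above, and let $\ell_i$ be polynomials with $\ell_i(\lambda_i)=1$ and $\ell_i(\lambda_l)=0$ for $l\neq i$. Choose linearly independent homogeneous elements $b$ and $e$ of the same degree $h$. Two generators will do, or $x(x(xx))$ and $(xx)(xx)$ if $x$ is the only generator. Put
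\[
e'=e+b,\quad c=f(L)e,\quad d_j=\sum_i\ell_i(L)(y_{ij}e),\quad d'_j=\sum_i\ell_i(L)(y_{ij}e').
\]
Then $c\notin Kb$, because $c=e$ or $\deg c>h$.

Note that $g(L)v\equiv g(\lambda)v$ modulo $(L-\lambda)F$ for every polynomial $g$. If $Z$ contained some $\lambda$ other than the $\lambda_i$, we would therefore get $e=(L-\lambda)z$ for some $z$. Here $Lz\neq0$, because $e\notin Kb$. But then $\deg e=\deg Lz>h$, which is false. So $Z=\{\lambda_1,\ldots,\lambda_m\}$. The same congruence shows that $y=y_{ij}$ satisfies (\ref{code}) for $\lambda=\lambda_i$.

For uniqueness, suppose that $ye=bz-\lambda z$ with $\lambda\neq0$. Neither $ye$ nor $bz$ has a component of degree at most $h$, so $z$ has none either. Suppose $z\neq0$, and let $\bar z$ be its top component. Comparing components of degree $h+\deg z$ gives $b\circ\bar z=\bar y\circ e$ for a component $\bar y$ of $y$. This is impossible: $b$, $\bar z$ and $e$ are linearly independent, so only the right-hand side vanishes in $P(F/Ke)$. Hence $z=0$ and $ye=0$. The same argument applies to $e'$. The difference of two solutions of (\ref{code}) therefore lies in $Ke\cap Ke'=0$.
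\end{proof}

Write $F_n(K)$ for the free algebra of rank $n$ over $K$, and $\HF(K)$ for the structure of hereditarily finite sets with the elements of the field $K$ as atoms. The first-order theory of $\HF(K)$ is the weak second-order theory of $K$. Over infinite fields the classification below has the same form as the one for free associative algebras in \cite{KMass}.

\begin{theorem}\label{classification}
Let $F_n(K)$ and $F_m(K')$ be non-abelian.
\begin{enumerate}
\item If $K$ is infinite, then $F_n(K)$ interprets arithmetic. Thus the theory of the ring $F_n(K)$ is decidable if and only if it is stable, if and only if $K$ is finite.
\item The rings $F_n(K)$ and $F_m(K')$ are elementarily equivalent if and only if one of the following holds:
\begin{enumerate}
\item $K$ and $K'$ are isomorphic finite fields;
\item $K$ and $K'$ are infinite, $\HF(K)\equiv\HF(K')$, and $n$ and $m$ are equal or both infinite.
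\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F=F_n(K)$ with $K$ infinite. By Proposition \ref{finitesets} we may quantify over finite relations on $F$.

(i) Interpret the natural numbers as finite subsets of $F$ modulo the existence of a bijection. Addition is given by disjoint union. Multiplication is given by the ternary relations that are graphs of bijections $X\times Y\to Z$. The remaining assertions follow from Theorems \ref{tarski} and \ref{stable}.

(ii) Lemma \ref{scalars} and Theorem \ref{tarski} settle the case where one of the fields is finite, so let both be infinite.

The span $F^2$ of all products is definable. Indeed, $z\in F^2$ if and only if there is a finite set $X$ containing $0$ and $z$ with the following property: $z$ belongs to every subset of $X$ that contains $0$ and is stable under those additions of a single product that stay inside $X$. Hence, for each finite $l$, one sentence expresses that $\dim F/F^2=l$, that is, that the rank is $l$.

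Next, code an element of $\HF(K)$ by the membership graph of its transitive closure, placed on a finite subset of $F$, with a marked vertex and with the atoms labelled by scalars. Quantification over finite relations allows us to say that a labelled graph is such a code, that two codes are isomorphic, and that one codes a member of the other. So $\HF(K)$ is interpreted in $F$, uniformly in $K$ and $n$. This proves that (b) is necessary.

Conversely, for $n\leq\aleph_0$ the algebra $F_n(K)$ has a basis of trees with a computable multiplication table over $\{0,\pm1\}$, which is independent of $K$. Its elements are finite functions from this basis to $K$. So it is interpreted in $\HF(K)$ by formulas that depend only on $n$. For uncountable $n$ we have $F_{\aleph_0}(K)\prec F_n(K)$ by the Tarski--Vaught test. Indeed, a permutation of the generators moves any given element into $F_{\aleph_0}(K)$ while fixing finitely many prescribed elements of it. Hence (b) is sufficient.
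\end{proof}

\end{document}
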